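\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\frp}{\mathbin{\Box}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sm}{\setminus}
\newcommand{\bu}{_\bullet}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cm}{\mathcal M}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cs}{\mathcal S}
\newcommand{\cw}{\mathcal W}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}

\begin{document}
\title{The algebraic $K$-theory of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all the algebraic $K$-groups of the category of matroids, as
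defined by Eppolito, Jun and Szczesny: for $n\geq 1$, the group $K_n$ is
the $n$th stable homotopy group of spheres. The proof turns the closure
operator that Crapo and Schmitt built from the free product into a
homotopy. The same answer holds for gammoids, for orientable matroids,
and for matroids representable over a given infinite field. Using a
weighted form of the construction, we show that the $K$-groups of
matroids valuated in a subgroup $\Gamma$ of $\RR$ are
$\pi_n^s(B\Gamma_+)\oplus\Lambda^n\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

A family of objects that can be cut into subobjects and quotients
usually has two invariants. One is an algebra, the Hall algebra, whose
structure constants count extensions. The other is a sequence of abelian
groups, the algebraic $K$-groups. Both come from a single simplicial
groupoid, made of the objects of the family together with their
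filtrations \cite{dk,wa}. The algebra can be read from the simplices of
dimension at most two, while the $K$-groups are the homotopy groups of
the whole, and are known in far fewer cases.

For finite sets, the Hall algebra is the algebra of divided powers, and
the $K$-groups are the stable homotopy groups of spheres $\pi_n^s$, by
the theorem of Barratt, Priddy, Quillen and Segal \cite{bp,se2}. For
vector spaces over a finite field, the Hall algebra is a $q$-analogue of
this algebra, and the $K$-groups were found by Quillen \cite{qu1}.
Eppolito, Jun and Szczesny \cite{ejs} placed matroids in the same
framework, and identified their Hall algebra with the dual of Schmitt's
matroid-minor Hopf algebra \cite{sc}. They showed that
$K_0\cong\ZZ^2$ and that $K_n$ contains a copy of $\pi_n^s$, leaving the
groups of positive degree undetermined. The group $K_1$ is the subject
of a recent paper of Wittich \cite{wi}, and we claim no priority in that
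degree. We know of no computation in any higher degree. Jun, Sistko and
Wright \cite{jsw} have extended the categorical framework to matroids
with coefficients, among them the valuated matroids of Dress and Wenzel
\cite{dw}.

In this article we determine the $K$-groups of matroids, and of valuated
matroids, in every degree. The idea comes from the description by Crapo
and Schmitt \cite{cs3} of the primitive elements of the matroid-minor
Hopf algebra. Among the matroids with a given restriction $M|F$ and
contraction $M/F$ there is a freest one, the {\it free product}
$M|F\frp M/F$, and passage to it is a closure operator on the weak
order. Crapo and Schmitt use this operator to cancel a M\"obius function
over all the extensions at once. Weak maps do not appear in the
definition of $K$-theory, but we show that $M$ and $M|F\frp M/F$ are, in
a natural way, spanning restrictions of one larger matroid. The closure
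operator is therefore homotopic to the identity on a category of
spanning embeddings. We then split the space that defines $K$-theory
into two factors, one built from such categories and the other from
finite sets. The homotopy reduces the first factor to a circle, and so
the injections of \cite{ejs} are isomorphisms for all $n\geq1$
(Theorem \ref{thm:main}). For matroids valuated in a group $\Gamma$, the
first factor contributes the exterior powers of $\Gamma$
(Theorem \ref{thm:valuated}). Contracting a complex by adding points in
general position is a familiar device in the homology of linear groups
\cite{su}. For matroids such points can be added without making choices,
which is what makes a complete computation possible.

\section{Categories and classifying spaces}

We record here the homotopy theory that we need. All of it is known.
Theorems \ref{thm:real} and \ref{thm:thomason} are quoted, and we
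include the short proof of Lemma \ref{lem:swallow}. We shall also use the
nerve theorem \cite[Theorem 10.6]{bj}: a complex covered by finitely
many subcomplexes, all of whose nonempty intersections are contractible,
is homotopy equivalent to the nerve of the cover.

Our categories are essentially small, and topological terms applied to a
category $\cc$ refer to its classifying space $|\cc|$. Functors joined
by a natural transformation are homotopic. In particular, a closure
operator on a poset is a homotopy equivalence onto the subposet of closed
elements. Sets are regarded as discrete posets.

A simplicial category $\cc\bu$ has a realization $|\cc\bu|$, that of the
simplicial space $m\mapsto|\cc_m|$. Its {\it edgewise subdivision} is the
simplicial category $p\mapsto\cc_{2p+1}$ whose $j$th face omits the
vertices $p-j$ and $p+1+j$, and whose $j$th degeneracy repeats them. It
has the same realization as $\cc\bu$ \cite[Appendix 1]{se1}.

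\begin{thm}[{\cite[Appendix A]{se2}}]\label{thm:real}
A map of simplicial categories that is a homotopy equivalence in each
degree induces a homotopy equivalence of realizations.
\end{thm}

If $P$ is a functor from $\cc$ to posets, we write $\int P$ for the
category of pairs $(X,a)$ with $a\in P(X)$, in which a morphism
$(X,a)\to(X',a')$ is a morphism $f\colon X\to X'$ such that
$f_*a\leq a'$.

\begin{thm}[\cite{th}]\label{thm:thomason}
The space $|\int P|$ is naturally homotopy equivalent to the homotopy
colimit of the spaces $|P(X)|$. Consequently:
\begin{enumerate}
\item if $P\to P'$ is a homotopy equivalence at each object of $\cc$,
then $\int P\to\int P'$ is a homotopy equivalence;
\item if $X\bu$ is a functor from $\cc$ to contractible simplicial sets,
then the realization of $k\mapsto\int X_k$ projects to $|\cc|$ by a
homotopy equivalence.
\end{enumerate}
\end{thm}

Let $w$ be a subcategory of $\cc$ containing all the objects. Denote by
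$w_p\cc$ the category of strings $X_0\to\cdots\to X_p$ in $\cc$, whose
morphisms are the natural transformations with all components in $w$.

\begin{lem}[{\cite[Lemma 1.6.5]{wa}}]\label{lem:swallow}
The inclusion of the nerve of $\cc$ as the objects of $w\bu\cc$ is a
homotopy equivalence $|\cc|\to|w\bu\cc|$.
\end{lem}
\begin{proof}
For fixed $q$, the $q$-simplices of the nerves of the categories
$w_p\cc$ form, as $p$ varies, the nerve of a category. Its objects are
strings of $q$ arrows of $w$, and its morphisms are all natural
transformations. Each string maps naturally to the constant string on
its last object, so the inclusion of $\cc$ as the constant strings is a
homotopy equivalence. Now apply Theorem \ref{thm:real} in the variable
$q$.
\end{proof}

\section{The free product as a homotopy}\label{sec:free}

We follow \cite{ox} for matroid terminology, and write $\rho$ for rank
and $\cl$ for closure. If $M$ has ground set $E$, and
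$A\subseteq B\subseteq E$, then $M(A,B)$ is the minor $(M|B)/A$ on the
set $B\sm A$.

Given subsets $G_t\subseteq E$, indexed by a finite set $T$ disjoint from
$E$, we may add each $t\in T$ freely to the flat spanned by $G_t$. A
single such step is a {\it principal extension}, and gives $I\cup t$ the
rank $\min\{\rho(I)+1,\rho(I\cup G_t)\}$. By induction, the resulting
matroid on $E\cup T$ has rank function
\begin{equation}\label{eq:place}
\rho^+(I\cup J)=\min_{K\subseteq J}
\Big\{\rho\Big(I\cup\bigcup_{t\in K}G_t\Big)+|J\sm K|\Big\},
\end{equation}
for $I\subseteq E$ and $J\subseteq T$. This depends only on the closures
of the sets $G_t$.

We call a nonempty class $\cm$ of matroids {\it hereditary} if it is
closed under isomorphisms, minors and the addition of loops. A hereditary
class is {\it ample} if it contains a one-element matroid of rank one and
is closed under direct sums and principal extensions. The class of all
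matroids is ample. So are the gammoids, the orientable matroids, and the
matroids representable over a given infinite field.

The {\it free product} $M_1\frp M_2$ of matroids on disjoint sets $E_1$
and $E_2$ is the matroid on $E_1\cup E_2$ in which $J$ has rank
$$
\min\{\rho_{M_1}(J\cap E_1)+|J\cap E_2|,\ \rho(M_1)+\rho_{M_2}(J\cap E_2)\}.
$$
Its restriction to $E_1$ is $M_1$, its contraction by $E_1$ is $M_2$, and
the operation is associative \cite{cs1,cs2}. Writing
$F_i=E_1\cup\cdots\cup E_i$, we find by induction that the rank of $J$ in
$M_1\frp\cdots\frp M_m$ is
\begin{equation}\label{eq:free}
\min_{1\leq i\leq m}\big\{\rho(M_1)+\cdots+\rho(M_{i-1})
+\rho_{M_i}(J\cap E_i)+|J\sm F_i|\big\}.
\end{equation}
If the factors are loopless, then so is their free product, and the sets
$F_i$ are flats of it.

Fix a hereditary class $\cm$. A {\it spanning embedding} $M\to N$ is an
isomorphism of $M$ with the restriction of $N$ to a spanning set. Let
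$\cf_m$ be the category whose objects are loopless matroids $M\in\cm$
together with a chain of flats
$$
\emptyset=F_0\subseteq F_1\subseteq\cdots\subseteq F_m=E.
$$
A morphism $(M,F\bu)\to(N,H\bu)$ is a spanning embedding $\alpha$ such
that $H_i=\cl(\alpha F_i)$, for all $i$. Then $\alpha^{-1}H_i=F_i$, and
$\alpha$ restricts to spanning embeddings $M(F_i,F_j)\to N(H_i,H_j)$. We
say that the elements of $F_i\sm F_{i-1}$ have {\it level} $i$, and write
$\ell(e)$ for the level of $e$. Morphisms preserve levels.

The categories $\cf_m$ form a simplicial category: an order-preserving
map $\gamma\colon\{0,\dots,l\}\to\{0,\dots,m\}$ sends $(M,F\bu)$ to
\begin{equation}\label{eq:simplicial}
M(F_{\gamma(0)},F_{\gamma(l)}),\quad\text{with the chain of sets }
F_{\gamma(i)}\sm F_{\gamma(0)}.
\end{equation}

For an object $(M,F\bu)$ of $\cf_m$, with $m\geq1$, put
$$
\varphi(M)=M(F_0,F_1)\frp\cdots\frp M(F_{m-1},F_m).
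$$
When $m=2$, this is the closure operator of \cite{cs3}. Let
$E'=\{e'\colon e\in E\}$ be a disjoint copy of $E$, and let $M^+$ be
obtained from $M$ by adding each $e'$ freely to the flat spanned by
$F_{\ell(e)-1}\cup e$.

\begin{pro}\label{pro:double}
The map $e\mapsto e'$ is an isomorphism of $\varphi(M)$ with $M^+|E'$,
and $F_i$ and $F_i'$ span the same flat of $M^+$, for all $i$. Every
morphism $\alpha\colon(M,F\bu)\to(N,H\bu)$ extends, by
$e'\mapsto(\alpha e)'$, to a spanning embedding $M^+\to N^+$.
\end{pro}
\begin{proof}
Let $J\subseteq E$. Equation \ref{eq:place} expresses the rank of $J'$ as
a minimum over subsets $K\subseteq J$. If $K$ is nonempty, with greatest
level $i$, then its term is $\rho(F_{i-1}\cup K)+|J\sm K|$. Enlarging $K$
to $J\cap F_i$ does not increase this number, and turns it into the $i$th
term of \eqref{eq:free}. The term of the empty set is $|J|$, which is at
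least the first term of \eqref{eq:free}. Conversely, for every $i$, the
term of $K=J\cap F_i$ is at most the $i$th term of \eqref{eq:free}. Hence
the two minima agree, and $M^+|E'\cong\varphi(M)$.

It follows that $F_i'$ and $F_i$ have the same rank. Since
$F_i'\subseteq\cl(F_i)$, they span the same flat.

For the last statement we may suppose that $M=N|E$. If $e\in E$ has level
$i$, then $F_{i-1}\cup e$ and $H_{i-1}\cup e$ have the same closure in
$N$. Equation \ref{eq:place} thus gives $N^+|(E\cup E')=M^+$.
\end{proof}

\begin{thm}\label{thm:circle}
If $\cm$ is ample, then the functor $\cf_m\to\NN^m$ that records the
ranks of the minors $M(F_{i-1},F_i)$ is a homotopy equivalence, for all
$m$. Consequently $|\cf\bu|\simeq S^1$.
\end{thm}
\begin{proof}
The category $\cf_0$ is a point. For $m\geq1$, let
$\delta\colon\cf_m\to(\cf_1)^m$ send an object to its sequence of minors
$M(F_{i-1},F_i)$. Proposition \ref{pro:double}, applied to a direct sum,
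shows that a free product of loopless members of $\cm$ belongs to $\cm$.
By \eqref{eq:free}, a free product of spanning embeddings is a spanning
embedding. Free product is therefore a functor
$\pi\colon(\cf_1)^m\to\cf_m$, with $\delta\pi$ isomorphic to the identity
and $\pi\delta$ isomorphic to $\varphi$. Give $M^+$ the flats
$\cl(F_i)$. By Proposition \ref{pro:double}, we have natural
transformations
$$
M\longrightarrow M^+\longleftarrow\varphi(M)
$$
of functors $\cf_m\to\cf_m$. Hence $\varphi$ is homotopic to the
identity, and $\delta$ is a homotopy equivalence.

Now consider the part of $\cf_1$ consisting of the matroids of rank $r$.
The matroid $M\frp U_{0,r}$ is obtained from $M$ by adding $r$ elements
freely, and these form a basis. The natural transformations
$$
M\longrightarrow M\frp U_{0,r}\longleftarrow U_{r,r}
$$
join the identity to a constant functor. Thus $\cf_1\to\NN$ is a homotopy
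equivalence, which proves the first statement.

The functors $\cf_m\to\NN^m$ form a simplicial map to the nerve of the
additive monoid $\NN$. The realization of this nerve is homotopy
equivalent to a circle, and so the second statement follows from Theorem
\ref{thm:real}.
\end{proof}

\begin{exa}
Let $M$ consist of two double points $ab$ and $cd$, and let $m=2$ and
$F_1=\{a,b\}$. Then $M^+$ is a line with the four points $aba'b'$, $cd$,
$c'$ and $d'$. Its restriction $\varphi(M)$ to the primed elements has
the three points $a'b'$, $c'$ and $d'$.
\end{exa}

\section{The $K$-theory of a hereditary class}\label{sec:split}

The result of this section is needed for valuated matroids as well as
ordinary ones, and we treat the two together. Let $\Gamma$ be an additive
subgroup of $\RR$, with the discrete topology. For a function $x$ and a
finite set $I$, write $x(I)=\sum_{e\in I}x(e)$.

A {\it $\Gamma$-valuated matroid} \cite{dw} is a matroid together with a
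function $\nu$ from its bases to $\Gamma$, taken up to an additive
constant, that satisfies the following exchange axiom. For all bases $I$
and $J$ and all $e\in I\sm J$, there exists $f\in J\sm I$ such that
\begin{equation}\label{eq:exchange}
\nu(I-e+f)+\nu(J-f+e)\leq\nu(I)+\nu(J).
\end{equation}
Here $\nu$ has the value $\infty$ on sets that are not bases. The minor
$M(A,B)$ has the valuation $I\mapsto\nu(I_0\cup I\cup I_1)$, where $I_0$
and $I_1$ are bases of $M|A$ and $M/B$; changing these bases changes the
valuation by a constant. An {\it isomorphism} $N\to M$ consists of a
bijection $\sigma$ of ground sets and a function
$s\colon E(N)\to\Gamma$ such that $\nu_N(I)=\nu_M(\sigma I)+s(I)$, up to
a constant. Rank, flats and loops refer to the underlying matroid.
Hereditary classes and the simplicial category $\cf\bu$ are defined as in
Section \ref{sec:free}. Ordinary matroids are the case $\Gamma=0$.

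For a hereditary class $\cm$, let $\cs_m$ be the groupoid of members of
$\cm$ with a chain of arbitrary subsets
$\emptyset=A_0\subseteq\cdots\subseteq A_m=E$, and of isomorphisms
respecting the chains. The rule \eqref{eq:simplicial} makes $\cs\bu$ a
simplicial groupoid, and the {\it $K$-groups} of $\cm$ are
$$
K_n(\cm)=\pi_{n+1}|\cs\bu|.
$$

For the class of all matroids, these are the groups of \cite{ejs}. The
matroids in that paper carry a distinguished loop, which has no effect on
isomorphisms, and the admissible monomorphisms and epimorphisms are the
restrictions and contractions. A diagram in the Waldhausen construction
is thus uniquely isomorphic, over its largest object, to the diagram of
minors $M(A_i,A_j)$ of a chain. So that construction is equivalent to
$\cs\bu$ in each degree.

A superscript $0$ will refer to the subclass of rank zero. Its groupoid
of isomorphisms is that of finite free $\Gamma$-sets, and $\cs^0\bu$ is
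the bar construction for disjoint union. By the
Barratt--Priddy--Quillen--Segal theorem \cite[\S3]{se2},
\begin{equation}\label{eq:bpq}
|\cs^0\bu|\simeq\Omega^\infty\Sigma^\infty(S^1\wedge B\Gamma_+),
\qquad\text{so that}\qquad
\pi_{n+1}|\cs^0\bu|\cong\pi_n^s(B\Gamma_+).
\end{equation}
For $\Gamma=0$, this group is $\pi_n^s$. Write $uM$ for the matroid of
rank zero on the ground set of $M$. The forgetful operation $u$ commutes
with minors and isomorphisms, and so induces a map $\cs\bu\to\cs^0\bu$.

The next result is modeled on Waldhausen's fibration theorem \cite{wa}.
That theorem requires pushouts, which matroids lack in general \cite{hp},
so we give a direct proof.

\begin{thm}\label{thm:split}
For every hereditary class of $\Gamma$-valuated matroids, there is a
homotopy equivalence
$$
|\cs\bu|\simeq|\cf\bu|\times|\cs^0\bu|
$$
whose second component is induced by $u$.
\end{thm}
\begin{proof}
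Let $\cq$ be the category of minors, which is Quillen's construction
\cite{qu2} in this setting. Its objects are the members of $\cm$, and a
morphism $N\to M$ is a triple $(A,B,\alpha)$, where
$\alpha\colon N\to M(A,B)$ is an isomorphism. Its composite with a
morphism $(A',B',\beta)$ into $N$ is
$(A\cup\alpha A',A\cup\alpha B',\alpha\beta)$. Every morphism is monic,
and one morphism into $M$ factors through another if and only if its
interval $[A,B]$ of subsets is contained in that of the other.

An object $(M,A\bu)$ of $\cs_{2p+1}$ determines a string
$$
M(A_p,A_{p+1})\to M(A_{p-1},A_{p+2})\to\cdots\to M(A_0,A_{2p+1})=M
$$
in $\cq$, and every string of $p$ arrows is isomorphic to one of these.
Let $\cw_p$ have these strings as objects, and as morphisms the natural
transformations whose components preserve rank. The edgewise subdivision
of $\cs\bu$ is equivalent in each degree to $w\bu\cq$, where $w$ consists
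of the isomorphisms. The same holds for $\cw\bu$, with $w$ the
rank-preserving morphisms. By Lemma \ref{lem:swallow}, the inclusion of
the one in the other gives $|\cs\bu|\simeq|\cw\bu|$.

We next identify the homotopy type of $\cw_p$. Write $\lambda M$ for the
restriction of $M$ to its loops, and $M^\circ$ for the restriction to its
other elements. A morphism $f=(A,B,\alpha)$ preserves rank if and only if
$A$ consists of loops and $B$ spans. In this case $\alpha$ sends loops to
loops and nonloops to nonloops. Hence $M\mapsto(M^\circ,\lambda M)$ is an
equivalence of categories $\cw_0\to\cf_1\times\cq^0$.

Let $P(M)$ be the set of chains $A_1\subseteq\cdots\subseteq A_{2p}$ of
subsets of $E$. Order it by setting $A\bu\leq A'\bu$ when
$\cl(A_i)=\cl(A_i')$, for all $i$, and
$$
A_i\supseteq A_i'\ \text{ for }i\leq p,\qquad
A_i\subseteq A_i'\ \text{ for }i>p.
$$
Then $P$ is a functor on $\cw_0$, with $f$ sending a subset $C$ to
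$A\cup\alpha C$. A morphism of strings is determined by its last
component, and the description of factorizations given above shows that
$\cw_p=\int P$.

Taking closures is a natural map from $P(M)$ to the set of chains of $2p$
flats of $M$. On the fiber over a chain $G\bu$, replacing $A_i$ by $G_i$
for all $i>p$ is a closure operator, and $G\bu$ is the least closed
element. Each fiber is thus contractible. By Theorem \ref{thm:thomason},
the functor
\begin{equation}\label{eq:clambda}
(c,\lambda)\colon\cw_p\longrightarrow\cf_{2p+1}\times\cq^0
\end{equation}
is a homotopy equivalence, where $c(M,A\bu)$ is $M^\circ$ with the flats
$\cl(A_i)\sm\cl(\emptyset)$.

Neither component of \eqref{eq:clambda} is simplicial, and we correct
each in turn. Let $\cw_p'$ be the full subcategory of $\cw_p$ in which
$A_i$ is a flat, for all $i>p$. Replacing these sets by their closures is
a retraction onto $\cw_p'$ that receives a natural transformation from
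the identity. So the inclusion $\cw_p'\to\cw_p$ is a homotopy
equivalence. If $B$ is a flat and $A\subseteq C\subseteq B$, then
$$
M(A,B)^\circ=M(\cl(A),B),
$$
and the closure of $C\sm A$ in $M(A,B)$ is $\cl(C)\sm A$. It follows that
$\cw'\bu$ is a simplicial subcategory, and that $c$ is a simplicial map
from it to the edgewise subdivision of $\cf\bu$.

For the second component, use the simplicial map
$u\colon\cw'\bu\to\cw^0\bu$. The functor $\cw_p^0\to\cq^0$ taking a string
to its last object is a homotopy equivalence, by \eqref{eq:clambda} for
the class of rank zero. Its composite with $u$ is
$(M,A\bu)\mapsto uM$. The morphisms $\lambda M\to uM$ given by the
intervals $[\emptyset,\cl(\emptyset)]$ are natural on $\cw_0$: for
$(A,B,\alpha)\colon N\to M$, both composites $\lambda N\to uM$ are given
by the interval $[A,B\cap\cl(\emptyset)]$ and the restriction of
$\alpha$. Hence the functor $(M,A\bu)\mapsto uM$ is homotopic to
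$\lambda$.

We conclude that $(c,u)\colon\cw_p'\to\cf_{2p+1}\times\cw_p^0$ is a
simplicial map and a homotopy equivalence in each degree. The result now
follows from Theorem \ref{thm:real}.
\end{proof}

\section{The $K$-groups of matroids}

In this section $\Gamma=0$. Our first main result follows by combining
the two preceding sections.

\begin{thm}\label{thm:main}
Let $\cm$ be the class of all matroids, or any other ample class. Then
$$
|\cs\bu|\simeq S^1\times\Omega^\infty\Sigma^\infty S^1.
$$
Hence $K_0(\cm)\cong\ZZ^2$, and the forgetful map $K_n(\cm)\to\pi_n^s$ is
an isomorphism, for all $n\geq1$.
\end{thm}
\begin{proof}
The two factors in Theorem \ref{thm:split} are given by Theorem
\ref{thm:circle} and Equation \ref{eq:bpq}. The circle contributes only
to the fundamental group.
\end{proof}

\begin{cor}
The injection $\pi_n^s\to K_n(\cm)$ of \cite{ejs}, induced by sending a
set to the free matroid on it, is an isomorphism, for all $n\geq1$.
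\end{cor}
\begin{proof}
It is a right inverse of the forgetful map.
\end{proof}

The theorem also has a consequence that can be stated without topology.
Let $C_n$ be the rational vector space spanned by the members of $\cm$ on
$\{1,\dots,n\}$, modulo the relations
$\sigma M=\operatorname{sgn}(\sigma)M$, for all permutations $\sigma$.
Define
$$
\partial M=\sum_{i=1}^n(-1)^i\,(M/i-M\backslash i),
$$
where the elements of each minor are relabeled in order. Complexes of
this kind go back to \cite{abgw}.

\begin{cor}
If $\cm$ is ample, then the homology of $(C\bu,\partial)$ has dimensions
$1$, $2$ and $1$ in degrees $0$, $1$ and $2$, and vanishes in all higher
degrees.
\end{cor}
\begin{proof}
Filter $\cs\bu$ by the size of the ground set. For each $M$, the rule
\eqref{eq:simplicial} maps the nerve of the lattice of subsets of $E$,
which is the cube $[0,1]^E$, to $\cs\bu$. The facets of the cube are
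mapped by the corresponding maps for $M/e$ and $M\backslash e$, and the
simplices outside its boundary are the chains from $\emptyset$ to $E$.
The $n$th quotient of the filtration is therefore a wedge, over the
isomorphism classes of matroids $M$ of size $n$, of the based homotopy
orbits of $\operatorname{Aut}(M)$ on the cube modulo its boundary. Its
reduced rational homology is $C_n$, concentrated in degree $n$, and the
connecting map is $\pm\partial$. Hence $C\bu$ computes the rational
homology of $|\cs\bu|$. Since $\pi_n^s$ is finite for $n\geq1$, Theorem
\ref{thm:main} shows that this is the homology of $S^1\times S^1$.
\end{proof}

\begin{exa}
The groups $K_1,\dots,K_7$ of the class of all matroids are
$$
\ZZ/2,\quad\ZZ/2,\quad\ZZ/24,\quad0,\quad0,\quad\ZZ/2,\quad\ZZ/240.
$$
Loops and isthmuses give independent classes in $K_0$, so one might
expect two copies of $\pi_n^s$ in each degree. In degree one it is easy
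to see why the copies coincide. Consider the transposition of $a$ and $b$
in a uniform matroid on $\{a,b,c\}$, and filter first by $\{a,b\}$ and
then by $\{c\}$. In rank two this shows that exchanging two isthmuses has
the same class in $K_1$ as exchanging two parallel elements. In rank one
it shows that the latter has the same class as exchanging two loops.
\end{exa}

\begin{exa}\label{exa:binary}
Closure under principal extensions cannot be dropped from Theorem
\ref{thm:main}. For a binary matroid $M$, let $V(M)$ be the quotient of
$\FF_2^E$ by the span of the circuits. The spaces $V(M(F_i,F_j))$ define a
simplicial map from $\cf\bu$ to the Waldhausen construction of
$\FF_2$-vector spaces. The comma category over a flagged space is
equivalent to the category of finite families of nonzero vectors that
contain a spanning set for each member of the flag, with inclusions as
morphisms. Disjoint union with a fixed family contracts this category.
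By Quillen's Theorem A \cite{qu2}, the map is a homotopy equivalence in
each degree. Theorem \ref{thm:split} now shows that binary matroids have
the $K$-groups $\pi_n^s\oplus K_n(\FF_2)$. For $n=3$, this is
$\ZZ/24\oplus\ZZ/3$, by \cite{qu1}.
\end{exa}

\section{The $K$-groups of valuated matroids}

Now let $\cm_\Gamma$ be the class of all $\Gamma$-valuated matroids. To
add an element freely to a flat, we must here choose weights on the flat,
and the construction of Section \ref{sec:free} is no longer natural. We
therefore make the weights part of the data, and show that they range
over a contractible space.

Let $M$ be a loopless valuated matroid on $E$. A basis is {\it optimal}
for a function $x\colon E\to\RR$ if it minimizes $\nu(B)-x(B)$. We use
two standard facts, for which see \cite[Section 5.2]{mu}.

\begin{thm}\label{thm:murota}
\begin{enumerate}
\item A basis $B$ is optimal for $x$ if and only if
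$$
x(e)-x(b)\leq\nu(B-b+e)-\nu(B),
$$
for all $b\in B$ and $e\in E\sm B$.
\item Let $T$ be a finite set disjoint from $E$, and let
$a\colon T\times E\to\Gamma\cup\{\infty\}$. For $I\subseteq E$ and
$J\subseteq T$ with $|I|+|J|=\rho(M)$, put
\begin{equation}\label{eq:induce}
\nu^+(I\cup J)=\min_\sigma
\Big\{\nu(I\cup\sigma J)+\sum_{t\in J}a(t,\sigma t)\Big\},
\end{equation}
where $\sigma$ ranges over injections $J\to E\sm I$. Then $\nu^+$ defines
a valuated matroid on $E\cup T$.
\end{enumerate}
\end{thm}

The underlying matroid in (2) is the one given by \eqref{eq:place}, with
$G_t=\{e\colon a(t,e)<\infty\}$.

A {\it norm} on $M$ is a function $x\colon E\to\Gamma$ such that every
element lies in an optimal basis. Norms are the $\Gamma$-valued points of
the tropical linear space of $M$ \cite{sp}, and are analogous to the
$p$-adic norms of Goldman and Iwahori \cite{gi}.

If $(M,F\bu)$ is an object of $\cf_m$, we call a basis $B$ {\it adapted}
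if $|B\cap F_i|=\rho(F_i)$, for all $i$. Note that when the bases $I$ and
$J$ in \eqref{eq:exchange} are both optimal for $x$, so are the two new
bases. When $I$ and $J$ are both adapted, so are the new bases, since
adapted bases are those that maximize each $|B\cap F_i|$.

\begin{lem}\label{lem:norm}
\begin{enumerate}
\item Every function from a basis $B$ to $\Gamma$ extends to a unique
norm for which $B$ is optimal.
\item Let $x$ be a $\Gamma$-valued function on a spanning set $U$. There
is a unique norm $\hat x$ on $M$ such that every basis of $M|U$ optimal
for $x$ is optimal for $\hat x$, and $\hat x=x$ on each such basis.
\end{enumerate}
\end{lem}
\begin{proof}
Given $x$ on $B$, set
$$
x(e)=\min_{b\in B}\{x(b)+\nu(B-b+e)-\nu(B)\},
$$
for $e\notin B$. This is finite, since $e$ is not a loop. By Theorem
\ref{thm:murota}(1), it is the largest extension for which $B$ is
optimal. If $b$ attains the minimum, then $B-b+e$ is optimal, and so $x$
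is a norm. For any other norm with the stated properties, choose an
optimal basis containing $e$ and apply \eqref{eq:exchange} to this basis
and $B$. Then some $B-b+e$ is optimal, which forces the same value at
$e$. This proves (1).

For (2), choose a basis $B$ of $M|U$ optimal for $x$, and let $\hat x$ be
the norm that extends $x|_B$ as in (1). Then $\hat x\geq x$ on $U$. If
$B'\subseteq U$ is also optimal for $x$, we have
$$
\nu(B')-\hat x(B')\leq\nu(B')-x(B')=\nu(B)-\hat x(B).
$$
The right side is the minimum of $\nu-\hat x$. So $B'$ is optimal for
$\hat x$, and $\hat x=x$ on $B'$. Uniqueness follows from (1).
\end{proof}

The lemma allows us to move norms. An isomorphism $(\sigma,s)$ from $N$
to $M$ matches a norm $x$ on $M$ with the norm $x\circ\sigma+s$ on $N$. A
norm $x$ on a spanning restriction of $M$ is sent to the norm $\hat x$ on
$M$, which extends it. A norm on $M$ is sent to a minor $M(F_i,F_j)$ by
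restricting it to $F_j\sm F_i$ and applying Lemma \ref{lem:norm}(2).

If $B$ is an adapted basis that is optimal for $x$, then
$B\cap(F_j\sm F_i)$ is optimal in this minor, because the valuation of
the minor may be computed with $I_0=B\cap F_i$ and $I_1=B\sm F_j$. Thus
each of these operations sends the norm determined by its values on an
adapted basis to the norm determined by the corresponding values on the
corresponding basis. For such norms, the operations are therefore
transitive and commute with one another.

Let $X_k(M,F\bu)$ be the set of sequences $(x_0,\dots,x_k)$ of norms for
which a single adapted basis is optimal. We refer to any such basis as a
{\it common basis}. Omitting and repeating terms makes $X\bu(M,F\bu)$ a
simplicial set, similar in spirit to the common basis complex of Rognes
\cite{ro}. By the preceding paragraph, $X\bu$ is a functor on $\cf_m$,
and the categories $\cf_{m,k}=\int X_k$ form a bisimplicial category.

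\begin{pro}\label{pro:contract}
The simplicial set $X\bu(M,F\bu)$ is contractible.
\end{pro}
\begin{proof}
For each adapted basis $B$, consider the subcomplex of sequences having
$B$ as a common basis. These subcomplexes form a finite cover. A nonempty
intersection of them consists of all sequences from a nonempty set, and
so is contractible. Hence $X\bu(M,F\bu)$ is homotopy equivalent to the
simplicial complex $\Delta$ whose faces are the sets of adapted bases
that are optimal for a single norm.

Suppose that a set of bases is optimal for a single real-valued function.
By Theorem \ref{thm:murota}(1), this means that a finite system of
inequalities $x(e)-x(b)\leq\gamma$, with constants $\gamma\in\Gamma$, has
a real solution. The associated weighted digraph then has no negative
cycle, and the least weight of a path ending at each vertex gives a
solution in $\Gamma$. By Lemma \ref{lem:norm}(2), the bases are optimal
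for a single norm.

Now identify bases with the vertices of the base polytope of $M$. The
sets of all bases optimal for a real-valued function are the vertex sets
of the cells of the regular subdivision induced by $\nu$. The adapted
bases are the vertices of a nonempty face $\Pi$ of the polytope, and the
cells contained in $\Pi$ subdivide it. Thus $\Delta$ is the union of the
simplices on the vertex sets of these cells. A family of cells has
nonempty intersection if and only if it has a common vertex. The cover of
$\Delta$ by simplices and the cover of $\Pi$ by cells therefore have the
same nerve, and both satisfy the hypothesis of the nerve theorem. Hence
$\Delta$ is homotopy equivalent to the convex set $\Pi$.
\end{proof}

Write $\Gamma_k$ for the quotient of $\Gamma^{k+1}$ by its diagonal
subgroup. The sets $\Gamma_k$ form the homogeneous bar construction,
whose realization is $B\Gamma$. Let $\NN[\Gamma_k]$ be the free
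commutative monoid on the set $\Gamma_k$. Given an object of $\cf_{m,k}$,
write $[e]\in\Gamma_k$ for the class of $(x_0(e),\dots,x_k(e))$. Choose a
common basis $B$, and define the {\it type} of the object to be
$(\theta_1,\dots,\theta_m)\in\NN[\Gamma_k]^m$, where
$$
\theta_i=\sum_{b\in B,\ \ell(b)=i}[b].
$$
When $\Gamma=0$, this is the sequence of ranks in Theorem
\ref{thm:circle}.

\begin{lem}\label{lem:type}
The type does not depend on the choice of $B$, and defines a bisimplicial
functor $\cf_{m,k}\to\NN[\Gamma_k]^m$. Here the target is, for fixed $k$,
the nerve of the monoid $\NN[\Gamma_k]$.
\end{lem}
\begin{proof}
Let $B$ and $B'$ be distinct common bases, take $e\in B\sm B'$, and choose
$f$ as in \eqref{eq:exchange}. Then $B-e+f$ is a common basis. Since it
is adapted, $\ell(e)=\ell(f)$. Since it is optimal for each $x_j$, we have
$$
x_j(f)-x_j(e)=\nu(B-e+f)-\nu(B),
$$
for all $j$, and so $[e]=[f]$. Independence of $B$ follows by induction
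on $|B\sm B'|$. Morphisms preserve common bases, levels and the classes
$[b]$, and hence preserve type. Compatibility with the simplicial
operators in both variables is read from a common basis.
\end{proof}

The next proposition is the weighted form of Theorem \ref{thm:circle}.

\begin{pro}\label{pro:type}
The functor $\cf_{m,k}\to\NN[\Gamma_k]^m$ is a homotopy equivalence.
\end{pro}
\begin{proof}
We must show that the objects of a given type $\theta$ form a
contractible category. Choose a finite set $T$, with levels $\ell(t)$ and
functions $y_0,\dots,y_k\colon T\to\Gamma$, such that the free matroid on
$T$ is an object of type $\theta$. Given any object
$(M,F\bu,x_0,\dots,x_k)$ of this type, set
$$
a(t,e)=
\begin{cases}
\max_j\,(y_j(t)-x_j(e)), & \text{if $\ell(e)\leq\ell(t)$},\\
\infty, & \text{otherwise},
\end{cases}
$$
and let $M^+$ be the valuated matroid on the disjoint union $E\cup T$
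defined by \eqref{eq:induce}. Let $x_j^+$ agree with $x_j$ on $E$ and
with $y_j$ on $T$.

Since $a(t,e)\geq y_j(t)-x_j(e)$, the function $\nu^+-x_j^+$ is bounded
below by the minimum of $\nu-x_j$. So the bases of $M$ optimal for $x_j$
remain optimal for $x_j^+$. Let $B$ be a common basis of $M$. As the
types agree, there is a bijection $\sigma\colon T\to B$ that preserves
levels and classes. For this bijection
$a(t,\sigma t)=y_j(t)-x_j(\sigma t)$, for all $j$, and so
$$
\nu^+(T)-y_j(T)\leq\nu(B)-x_j(B).
$$
Hence $T$ is a basis of $M^+$ that is optimal for every $x_j^+$, and the
functions $x_j^+$ are norms. The elements of $T$ of level at most $i$ lie
in $\cl(F_i)$, and there are $\rho(F_i)$ of them, so they span this flat.
Thus $M^+$, with the flats $\cl(F_i)$ and the norms $x_j^+$, is an object
of type $\theta$, and the inclusions
\begin{equation}\label{eq:zigzag}
M\longrightarrow M^+\longleftarrow T
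\end{equation}
are morphisms of $\cf_{m,k}$.

It remains to show that \eqref{eq:zigzag} is natural. We claim that the
minimum in \eqref{eq:induce}, when finite, is attained by an injection
$\sigma$ with values in $B$. Suppose that $\sigma$ attains the minimum,
and that $e=\sigma t\notin B$. Apply \eqref{eq:exchange} to the bases
$D=I\cup\sigma J$ and $B$. We obtain $b\in B\sm D$ such that
$\gamma=\nu(B-b+e)-\nu(B)$ is finite and
$$
\nu(D-e+b)\leq\nu(D)-\gamma.
$$
Since $B$ is adapted and $B-b+e$ is a basis, we have
$\ell(b)\leq\ell(e)\leq\ell(t)$. Since $B$ is optimal, we have
$x_j(e)-x_j(b)\leq\gamma$, for all $j$. These two facts give
$$
a(t,b)\leq a(t,e)+\gamma.
$$
So the injection obtained by sending $t$ to $b$ also attains the minimum.
It has fewer values outside $B$, and the claim follows.

Now let $M\to N$ be a morphism that is the inclusion of a restriction. A
common basis $B$ of $M$ is also one of $N$, and the weights $a(t,b)$, for
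$b\in B$, are the same for both. By the claim, $N^+|(E\cup T)=M^+$. The
inclusion $M^+\to N^+$ respects the flats and norms, as these are
determined by $T$. Finally, adding a function $s$ to $\nu$ and to each
$x_j$ subtracts $s(e)$ from $a(t,e)$, and so adds $s(I)$ to
$\nu^+(I\cup J)$. Thus isomorphisms also extend, acting as the identity
on $T$. Hence $M\mapsto M^+$ is a functor, and \eqref{eq:zigzag} joins
the identity to a constant functor.
\end{proof}

We can now prove our second main result.

\begin{thm}\label{thm:valuated}
For every subgroup $\Gamma$ of $\RR$, and all $n\geq0$,
$$
K_n(\cm_\Gamma)\cong\pi_n^s(B\Gamma_+)\oplus\Lambda^n\Gamma,
$$
where the exterior power is taken over $\ZZ$.
\end{thm}
\begin{proof}
By Proposition \ref{pro:contract} and Theorems \ref{thm:thomason}(2) and
\ref{thm:real}, the bisimplicial category $\cf_{\bullet,\bullet}$ has the
homotopy type of $\cf\bu$. By Lemma \ref{lem:type} and Proposition
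\ref{pro:type}, it also has the homotopy type of the bisimplicial set
$(m,k)\mapsto\NN[\Gamma_k]^m$. The inclusion $\NN\to\ZZ$ induces a
homotopy equivalence of nerves. Taking finite products and directed
unions, we see that $\NN[\Gamma_k]\to\ZZ[\Gamma_k]$ does too. Hence
$|\cf\bu|$ is a classifying space for the simplicial abelian group
$\ZZ[\Gamma\bu]$, and
$$
\pi_{n+1}|\cf\bu|\cong\pi_n\,\ZZ[\Gamma\bu]\cong H_n(\Gamma;\ZZ).
$$
Since $\Gamma$ is abelian and torsion-free, this group is
$\Lambda^n\Gamma$ \cite[Theorem V.6.4]{br}. The result now follows from
Theorem \ref{thm:split} and Equation \ref{eq:bpq}.
\end{proof}

\begin{cor}
The category of loopless $\Gamma$-valuated matroids of rank $r$ and
spanning embeddings is homotopy equivalent to the $r$th symmetric power
of $B\Gamma$.
\end{cor}
\begin{proof}
Take $m=1$ in Propositions \ref{pro:contract} and \ref{pro:type}. The
elements of degree $r$ in $\NN[\Gamma_k]$ are the $k$-simplices of this
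symmetric power.
\end{proof}

\begin{exa}
For integer valuations, $B\ZZ$ is a circle. Thus
$K_1(\cm_\ZZ)\cong\ZZ/2\oplus\ZZ^2$, and
$K_n(\cm_\ZZ)\cong\pi_n^s\oplus\pi_{n-1}^s$, for $n\geq2$. For real
valuations, the reduced homology groups of $B\RR$ are rational vector
spaces, and so agree with its stable homotopy groups. Hence
$$
K_n(\cm_\RR)\cong\pi_n^s\oplus\Lambda^n_\QQ\RR\oplus\Lambda^n_\QQ\RR,
$$
for all $n\geq1$.
\end{exa}

\section{Further work}

Our results cover orientable matroids, but not oriented matroids, for
which the orientation is part of the data. The oriented counterpart of a
principal extension is a lexicographic extension, which depends on an
ordered and signed basis of the flat. We have not found a space of such
choices that can take the place of the one in Proposition
\ref{pro:contract}. It would be interesting to know whether $|\cf\bu|$ is,
in the oriented case, a delooping of $\ZZ\times BO$.

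Theorem \ref{thm:split} applies to every hereditary class, and reduces
the computation of its $K$-groups to the study of spanning embeddings.
For ample classes the factor $|\cf\bu|$ records only the rank, while for
binary matroids it records the $K$-theory of $\FF_2$. Bounding the number
of points on a line also prevents the free addition of elements, without
supplying an ambient vector space. We do not know what $|\cf\bu|$ is for
the class of matroids with no $U_{2,q}$-minor, when $q\geq5$.

Finally, the matroids that are irreducible with respect to free product
index a basis for the primitive elements of the matroid-minor Hopf
algebra in characteristic zero \cite{cs2,cs3}. By Theorem \ref{thm:main},
the $K$-groups are already those of the gammoids, a class that omits many
of these matroids. One would like an explicit chain homotopy on
$(C\bu,\partial)$, derived from Proposition \ref{pro:double}, that
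exhibits this cancellation and relates it to the M\"obius function of the
weak order.

\end{document}
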